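\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\title{\bf A short proof of the Huang--Lepowsky construction of
$P(z)$-tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hboxtr}{\boxbslash}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
Huang and Lepowsky realized the contragredient of the $P(z)$-tensor
product of two modules $W_1$, $W_2$ for a vertex operator algebra as the
space of linear functionals on $W_1\otimes W_2$ satisfying a
compatibility condition and a local grading-restriction condition. We
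give a short, self-contained proof of their theorem, including its
comparison with the $Q(z^{-1})$-tensor product. The main step is the
Jacobi identity. Each coefficient of the difference of its two sides is
the value at $1$ of a linear form on $\C[x_1,x_2]$, and this form
vanishes, for three elementary reasons, on three ideals whose sum is the
whole ring. The corresponding theorem for $Q(z)$-tensor products, on
which the original proof was based, is obtained as a corollary.
\end{abstract}

\renewcommand{\theequation}{I.\arabic{equation}}
\renewcommand{\therema}{I.\arabic{rema}}

A Lie algebra acts on the vector space tensor product of any two of its
modules. For modules $W_1$ and $W_2$ for a vertex operator algebra, the
appropriate tensor product is instead defined by a universal property,
which depends on a sphere with three punctures and local coordinates. In
\cite{HL1}--\cite{HL3}, Huang and Lepowsky treated two families of such
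spheres, denoted $P(z)$ and $Q(z)$. In each case they defined vertex
operators on $(W_1\otimes W_2)^*$ and described the contragredient of
the tensor product by two explicit conditions on a linear functional.
The difficulty is to show that the functionals satisfying these
conditions are stable under the vertex operators and obey the Jacobi
identity.

For $Q(z)$ this was done by formal $\delta$-function calculations in
\cite{HL2}, and the result was transported to $P(z)$ in \cite{HL3}.
Huang, Lepowsky and Zhang later gave direct proofs, with a separate long
calculation for each of the two cases (\cite{HLZ}, Section 6). Li
\cite{Li1}, \cite{Li2} found a different route: he constructed two
commuting weak module structures on an auxiliary space of functionals on
a single module, and obtained the tensor product functors from this
regular representation. Analytic constructions, in greater generality,
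have been given by Gui and Zhang \cite{GZ} and by Du and Huang \cite{DH}.

The proof in the present paper needs no auxiliary module, no analytic
continuation and no formula for the commutators of the new vertex
operators. It uses two properties of these operators, both visible from
their definition. They are mutually local, and after multiplication by a
power of $1-zx$ their matrix coefficients agree with those of the
opposite vertex operators on $W_2$. Locality gives the stability. The
failure of the Jacobi identity is then confined to the line $x_1=x_2$ by
locality, to the curve $x_1x_2=0$ by lower truncation, and to the curve
$(1-zx_1)(1-zx_2)=0$ by the Jacobi identity for the contragredient of
$W_2$. These three curves have no common point. In particular, we never
have to expand an iterate of vertex operators on $W_1$, or to match it
against a product.

Several ingredients come from earlier work. The idea of clearing a pole
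in order to compare with opposite vertex operators is Li's \cite{Li1},
and the relation between $Q(z)$ and $P(-z^{-1})$ appears in \cite{Li2}.
Lemma \ref{crit} is essentially L.~Zhang's ``strong lower truncation
condition'' \cite{Z}, which is modeled on the smooth vectors of Kazhdan
and Lusztig \cite{KL}. The map $\theta$ below is the $*$-operation of
\cite{HL1}, and (\ref{Delta}) is the coproduct familiar in conformal
field theory (see \cite{KR}). The recursion among the coefficients of
the Jacobi identity is well known (see \cite{MN}). Lemma \ref{conj} is a
form of Lemma 13.8 of \cite{HL3}, and (\ref{vir}) also occurs in that
paper. All of these statements are proved here. We have not found the
argument with three ideals in the literature.

We now fix notation. We use the formal calculus of \cite{FHL} and
\cite{LL}; thus $\delta(x)=\sum_{n\in\Z}x^n$, and binomials are expanded
in nonnegative powers of their second summand. The Laurent expansions of
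a rational function at $0$ and at $\infty$ are denoted by $\iota_+$ and
$\iota_-$. Let $(V,Y,{\bf 1},\omega)$ be a vertex operator algebra. A
{\it weak module} is a vector space $W$ with vertex operators
$Y(v,x)=\sum v_nx^{-n-1}$, linear in $v\in V$, such that
$Y(v,x)w\in W((x))$ for $w\in W$, $Y({\bf 1},x)=1$, and the Jacobi
identity holds:
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y(u,x_1)Y(v,x_2)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y(v,x_2)Y(u,x_1)\\
=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)Y(Y(u,x_0)v,x_2).
\end{multline}
It is a {\it generalized module} if it is the direct sum of its {\it
weight spaces} $W_{(n)}$, $n\in\C$, the eigenspaces of $L(0)$. It is a
{\it module} if in addition these are finite-dimensional and vanish when
the real part of $n$ is sufficiently negative. Put
\[
Y^*(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}).
\]
The only results on vertex operator algebras that we quote are the
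following standard ones.

\begin{description}
\item[(A)] (\cite{LL}, Chapter 4.) On a weak module, the Virasoro
relations hold, $[L(-1),Y(v,x)]=Y(L(-1)v,x)=\frac{d}{dx}Y(v,x)$, and
$[L(0),v_n]=(k-n-1)v_n$ for $v\in V_{(k)}$. For $u,v\in V$ we have
$(x_1-x_2)^N[Y(u,x_1),Y(v,x_2)]=0$ for large $N$.
\item[(B)] (\cite{FHL}, Theorem 5.2.1 and Proposition 5.3.1.) The graded
dual $W'$ of a module $W$ is a module under the adjoints of the
operators $Y^*(v,x)$, with $L(n)$ adjoint to $L(-n)$, and $W''=W$. Hence
$Y^*$ satisfies the {\it opposite Jacobi identity}, which is
(\ref{jacobi}) with both products of operators reversed.
\end{description}

Next we recall the definitions from \cite{HL1} and \cite{HL3}. Fix
modules $(W_1,Y_1)$, $(W_2,Y_2)$ and $z\in\C^{\times}$, and write
$\zeta=z^{-1}$. Set
\[
R_z^+=\C[t,(1-zt)^{-1}],\quad R_z=R_z^+[t^{-1}],\quad
Y_t(v,x)=\sum_{n\in\Z}(v\otimes t^n)x^{-n-1},
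\]
and regard $R_z$ as a subring of $\C((t))$ by means of $\iota_+$. The
linear actions $\tau_{P(z)}$ of $V\otimes R_z$ and $\tau_{Q(\zeta)}$ of
$V\otimes R_{-z}$ on $(W_1\otimes W_2)^*$ are given by
\begin{align}
\Bigl(\tau_{P(z)}&\Bigl(x_0^{-1}\delta\Bigl(\frac{x_1^{-1}-z}{x_0}\Bigr)
Y_t(v,x_1)\Bigr)\lambda\Bigr)(w_1\otimes w_2)\notag\\
&=z^{-1}\delta\Bigl(\frac{x_1^{-1}-x_0}{z}\Bigr)
\lambda(Y_1(e^{x_1L(1)}(-x_1^{-2})^{L(0)}v,x_0)w_1\otimes w_2)\notag\\
&\qquad+x_0^{-1}\delta\Bigl(\frac{z-x_1^{-1}}{-x_0}\Bigr)
\lambda(w_1\otimes Y_2^*(v,x_1)w_2),\label{tauP}\\
\Bigl(\tau_{Q(\zeta)}&\Bigl(\zeta^{-1}\delta\Bigl(\frac{x_1-x_0}{\zeta}\Bigr)
Y_t(v,x_0)\Bigr)\lambda\Bigr)(w_1\otimes w_2)\notag\\
&=x_0^{-1}\delta\Bigl(\frac{x_1-\zeta}{x_0}\Bigr)
\lambda(Y_1^*(v,x_1)w_1\otimes w_2)\notag\\
&\qquad-x_0^{-1}\delta\Bigl(\frac{\zeta-x_1}{-x_0}\Bigr)
\lambda(w_1\otimes Y_2(v,x_1)w_2).\label{tauQ}
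\end{align}
Let $\tau$ be either of these actions and let $R$ be the corresponding
ring. Put $Y'(v,x)=\tau(Y_t(v,x))$ and
$Y'(\omega,x)=\sum L'(n)x^{-n-2}$. For
$\lambda\in(W_1\otimes W_2)^*$, let $W_\lambda$ be the smallest subspace
containing $\lambda$ and stable under all the operators
$\tau(v\otimes t^n)$. The two conditions on $\lambda$ are as follows.

\begin{description}
\item[The compatibility condition.] (a) {\it Lower truncation}: for each
$v\in V$, $\tau(v\otimes t^n)\lambda=0$ for large $n$. (b) On the
left-hand side of (\ref{tauP}), respectively (\ref{tauQ}), the
$\delta$-function may be moved outside $\tau$. Written coefficient by
coefficient, this says that
\begin{equation}\label{compat}
\tau(v\otimes h)\lambda=\sum_nh_n\,\tau(v\otimes t^n)\lambda
\quad\mbox{for $v\in V$ and $h=\sum_n h_nt^n\in R$.}
\end{equation}
\item[The local grading-restriction condition.] (a) $\lambda$ is a
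finite sum of eigenvectors of $L'(0)$. (b) The weight spaces
$(W_\lambda)_{(n)}$ are finite-dimensional, and vanish when the real
part of $n$ is sufficiently negative.
\end{description}

A {\it compatible module} is a subspace of $(W_1\otimes W_2)^*$ which is
a module under $Y'$ and whose elements all satisfy the compatibility
condition. The sum of all the compatible modules is denoted by
$W_1\hboxtr_{P(z)}W_2$, respectively $W_1\hboxtr_{Q(\zeta)}W_2$. Finally,
let $\psi^*$ be the adjoint of the linear automorphism
\[
\psi=e^{-\zeta L(1)}\otimes e^{\gamma L(0)}e^{\zeta L(1)},
\qquad \gamma=-2\log z+\pi i,
\]
of $W_1\otimes W_2$, where $0\le\operatorname{Im}\log z<2\pi$. The result
to be proved consists of Theorems 13.9 and 13.10 of \cite{HL3}:

\begin{theo}[Huang--Lepowsky]\label{main}
Let $\lambda\in(W_1\otimes W_2)^*$.
\begin{enumerate}
\item If $\lambda$ satisfies the $P(z)$-compatibility and $P(z)$-local
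grading-restriction conditions, then so does
$\tau_{P(z)}(v\otimes t^n)\lambda$ for all $v\in V$ and $n\in\Z$, and the
Jacobi identity for $Y'_{P(z)}$ holds on $\lambda$.
\item The elements satisfying these two conditions form a generalized
module under $Y'_{P(z)}$, equal to $W_1\hboxtr_{P(z)}W_2$.
\item The element $\lambda$ is $P(z)$-compatible if and only if
$(\psi^*)^{-1}\lambda$ is $Q(z^{-1})$-compatible. When this is so,
$\lambda$ satisfies the $P(z)$-local grading-restriction condition if
and only if $(\psi^*)^{-1}\lambda$ satisfies the $Q(z^{-1})$-local
grading-restriction condition.
\end{enumerate}
\end{theo}

There are three sections. In Section 1 we read off the properties of
$\tau_{P(z)}$ that we need. In Section 2 we prove parts 1 and 2 of the
theorem and deduce the construction of the $P(z)$-tensor product. Part 3,
which is not used before then, is proved in Section 3.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
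\renewcommand{\therema}{\thesection.\arabic{rema}}

\section{Properties of the action $\tau_{P(z)}$}
\setcounter{equation}{0}

We view the elements of $V\otimes\C(t)$ as $V$-valued rational functions
$a(t)$. For a module $W$ and $c\in\C$, define
\begin{gather*}
\rho_W(a)=\res_xY(\iota_+a(x),x)\in\operatorname{End}W,\qquad
(S_ca)(t)=a(t+c),\\
(\theta a)(t)=t^{-2}e^{t^{-1}L(1)}(-t^2)^{L(0)}a(t^{-1}),
\end{gather*}
and write $\rho_i=\rho_{W_i}$. Replacing $x$ by $x^{-1}$ in the residue
gives
\begin{equation}\label{star}
\res_xY^*(\iota_-a(x),x)=\rho_W(\theta a).
\end{equation}

Take the coefficient of $x_0^{-n-1}x_1^{-m-1}$ in (\ref{tauP}). On the
left, $\tau_{P(z)}$ is evaluated at $a=v\otimes t^m(t^{-1}-z)^n$, and
such elements span $V\otimes R_z$. The second term on the right is
computed by (\ref{star}). For the first, note that
\[
\res_{x_1}z^{-1}\delta\Bigl(\frac{x_1^{-1}-x_0}{z}\Bigr)g(x_1)
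=(z+x_0)^{-2}g((z+x_0)^{-1})
\]
for every Laurent polynomial $g$. We obtain
\begin{equation}\label{Delta}
\tau_{P(z)}(a)\lambda=\lambda\circ\Delta_P(a),\qquad
\Delta_P(a)=\rho_1(S_z\theta a)\otimes1+1\otimes\rho_2(\theta a).
\end{equation}

In this section and the next we omit the subscripts $P(z)$ and $z$ from
$\tau$, $Y'$, $L'(n)$, $R$ and $R^+$, and we abbreviate
$\tau(v\otimes h)$ to $v(h)$. Since
$\theta({\bf 1}\otimes t^n)={\bf 1}\otimes t^{-n-2}$, formula
(\ref{Delta}) shows that $Y'({\bf 1},x)=1$. Note also that for each
$v\in V$ there are finitely many $v^j\in V$ and $r_j\in\C[t,t^{-1}]$ such
that
\begin{equation}\label{finite}
\theta(v\otimes h)=\sum_jv^j\otimes r_j(t)h(t^{-1})
\quad\mbox{for all $h\in R$.}
\end{equation}

\begin{lemma}\label{crit}
An element $\lambda$ is compatible if and only if for each $v\in V$
there is $K\ge0$ such that $v(h)\lambda=0$ for all $h\in t^KR^+$.
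\end{lemma}
\pf
Necessity follows from lower truncation and (\ref{compat}). Conversely,
the stated condition includes lower truncation. It also gives
(\ref{compat}), because every $h\in R$ is the sum of a Laurent polynomial
and an element of $t^KR^+$.
\epfv

\begin{propo}\label{local}
For $u,v\in V$ there is $N\ge0$ such that
\begin{equation}\label{loc}
\sum_{i=0}^N(-1)^i\binom Ni\bigl[u(t^{N-i}f),\,v(t^ig)\bigr]=0
\quad\mbox{for all $f,g\in R$.}
\end{equation}
In particular, $(x_1-x_2)^N[Y'(u,x_1),Y'(v,x_2)]=0$.
\end{propo}
\pf
Write $t_1=t\otimes1$ and $t_2=1\otimes t$ in $\C(t)\otimes\C(t)$. We must
show that the linear map
$f\otimes g\mapsto[\Delta_P(u\otimes f),\Delta_P(v\otimes g)]$ vanishes on
$(t_1-t_2)^N(R\otimes R)$. This commutator is the sum of a commutator on
$W_1$ and a commutator on $W_2$.

Let $u^i$ and $v^j$ be as in (\ref{finite}). By (A), there is $N$ such
that each of the maps
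\[
f\otimes g\mapsto[\rho_k(u^i\otimes f),\rho_k(v^j\otimes g)],\qquad k=1,2,
\]
vanishes on the ideal of $\C(t)\otimes\C(t)$ generated by $(t_1-t_2)^N$.
(On any given vector, $\iota_+f$ and $\iota_+g$ may be replaced by
sufficiently long truncations.) By (\ref{finite}), the maps $S_z\theta$
and $\theta$ substitute $(c+t)^{-1}$ for $t$, with $c=z$ or $0$, and
multiply by fixed rational functions. Since
$(c+t_1)^{-1}-(c+t_2)^{-1}$ is a multiple of $t_1-t_2$, these operations
preserve the ideal.
\epfv

\begin{propo}\label{pole}
Let $v\in V$ and $w_1\in W_1$. If $K$ is large enough, then for all
$\lambda\in(W_1\otimes W_2)^*$ and all $w_2\in W_2$,
\[
(1-zx)^K(Y'(v,x)\lambda)(w_1\otimes w_2)
=(1-zx)^K\lambda(w_1\otimes Y_2^*(v,x)w_2).
\]
\end{propo}
\pf
Take $K\ge0$ such that $v^j_nw_1=0$ for all $j$ and all $n\ge K$. For
$h=t^m(1-zt)^K$ with $m\in\Z$, the function
$r_j(z+t)h((z+t)^{-1})$ vanishes to order at least $K$ at $t=0$. Hence
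$\rho_1(S_z\theta(v\otimes h))w_1=0$. Now (\ref{Delta}) and (\ref{star})
give the equality of the coefficients of $x^{-m-1}$.
\epfv

\section{Construction of the $P(z)$-tensor product}
\setcounter{equation}{0}

Let $E$ be the vector space of $P(z)$-compatible elements of
$(W_1\otimes W_2)^*$.

\begin{propo}\label{stable}
If $\lambda\in E$, then $v(t^m)\lambda\in E$ for all $v\in V$ and
$m\in\Z$.
\end{propo}
\pf
For large $m$ this element is $0$, and we use descending induction on
$m$. Given $u\in V$, take $N$ as in Proposition \ref{local}. By Lemma
\ref{crit} and the induction hypothesis, there is $K$ such that the
operators $u(f)$, $f\in t^KR^+$, annihilate $\lambda$ and
$v(t^{m+i})\lambda$ for $1\le i\le N$. Apply (\ref{loc}) to $\lambda$,
with such an $f$ and with $g=t^m$. Only one term remains, so that
$u(t^Nf)v(t^m)\lambda=0$. By Lemma \ref{crit}, $v(t^m)\lambda\in E$.
\epfv

\begin{theo}\label{jac}
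The Jacobi identity for $Y'$ holds on every
$\lambda\in(W_1\otimes W_2)^*$ that satisfies the lower truncation
condition.
\end{theo}
\pf
Fix $u,v\in V$, $w_1\in W_1$ and $w_2\in W_2$. Write
$x_2^{-1}\delta\bigl(\frac{x_1-x_0}{x_2}\bigr)=\sum_{i\ge0}d_ix_0^i$,
where $d_i=\sum_{a\in\Z}\binom ai x_1^{-a-1}x_2^{a-i}$. The coefficient of
$x_0^{-n-1}$ in the difference of the two sides of the Jacobi identity
is
\begin{multline*}
J_n=(x_1-x_2)^nY'(u,x_1)Y'(v,x_2)\lambda
-(-x_2+x_1)^nY'(v,x_2)Y'(u,x_1)\lambda\\
-\sum_{i\ge0}d_i\,Y'(u_{n+i}v,x_2)\lambda.
\end{multline*}
The first two terms exist by lower truncation, and the sum over $i$ is
finite. Fix $l,m,n\in\Z$ and define a linear form on $\C[x_1,x_2]$ by
\[
\phi(F)=\res_{x_1}\res_{x_2}x_1^lx_2^mF(x_1,x_2)\,J_n(w_1\otimes w_2).
\]
We must show that $\phi(1)=0$. We claim that for large $K$, the form
$\phi$ vanishes on all multiples of each of the polynomials
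\begin{equation}\label{three}
(x_1-x_2)^K,\qquad(x_1x_2)^K,\qquad(1-zx_1)^K(1-zx_2)^K.
\end{equation}
These polynomials have no common zero, so they generate the unit ideal
by the Nullstellensatz. The theorem therefore follows from the claim.

For the first polynomial, we have $(x_1-x_2)d_0=0$ and
$(x_1-x_2)d_i=d_{i-1}$ for $i>0$, so that $(x_1-x_2)^KJ_n=J_{n+K}$. For
large $K$ this is $(x_1-x_2)^{n+K}[Y'(u,x_1),Y'(v,x_2)]\lambda$, which is
$0$ by Proposition \ref{local}.

For the second, apply $\res_{x_1}\res_{x_2}x_1^ax_2^b$ to the three terms
of $J_n$. By lower truncation, the first term gives $0$ when $b$ is
large, and the second gives $0$ when $a$ is large. The third gives the
finite sum $-\sum_i\binom ai(u_{n+i}v)(t^{a+b-i})\lambda$, which is $0$
when $a+b$ is large.

For the third polynomial, put $p(x)=(1-zx)^K$. Take $K$ so large that
Proposition \ref{pole} holds for $w_1$ and each of $u$, $v$ and the
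finitely many nonzero $u_{n+i}v$, $i\ge0$. Since $K$ does not depend on
the functional or on $w_2$, we may apply that proposition twice:
\begin{align*}
p(x_1)p(x_2)&(Y'(u,x_1)Y'(v,x_2)\lambda)(w_1\otimes w_2)\\
&=p(x_1)p(x_2)(Y'(v,x_2)\lambda)(w_1\otimes Y_2^*(u,x_1)w_2)\\
&=p(x_1)p(x_2)\lambda(w_1\otimes Y_2^*(v,x_2)Y_2^*(u,x_1)w_2).
\end{align*}
We treat the other product in the same way, and apply the proposition
once to each $u_{n+i}v$. Thus
\[
p(x_1)p(x_2)J_n(w_1\otimes w_2)=p(x_1)p(x_2)\lambda(w_1\otimes J_n^*),
\]
where
\begin{multline*}
J_n^*=(x_1-x_2)^nY_2^*(v,x_2)Y_2^*(u,x_1)w_2
-(-x_2+x_1)^nY_2^*(u,x_1)Y_2^*(v,x_2)w_2\\
-\sum_{i\ge0}d_i\,Y_2^*(u_{n+i}v,x_2)w_2.
\end{multline*}
Each term of $J_n^*$ exists, because the series $Y_2^*(\cdot,x)w_2$ lie
in $W_2((x^{-1}))$. Only the polynomial $p(x_1)p(x_2)$ has been moved
across the binomial series and the $d_i$, so the rearrangement is valid.
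Finally, $J_n^*=0$ by the opposite Jacobi identity (B).
\epfv

\begin{theo}\label{constr}
The space $E$ is a weak module under $Y'$. An element $\lambda\in E$
satisfies the local grading-restriction condition if and only if
$W_\lambda$ is a module. Parts 1 and 2 of Theorem \ref{main} hold.
\end{theo}
\pf
The first assertion follows from Proposition \ref{stable}, Theorem
\ref{jac} and the equality $Y'({\bf 1},x)=1$. Let $\lambda\in E$. If
$\lambda$ is a finite sum of weight vectors, then by (A) the weak
submodule $W_\lambda$ is spanned by weight vectors. Part (b) of the local
grading-restriction condition then says exactly that $W_\lambda$ is a
module. Conversely, if $W_\lambda$ is a module, both parts of the
condition hold.

A weak submodule of a module is a module. Hence the elements satisfying
both conditions form the union of the modules contained in $E$, that is,
of the compatible modules. The sum of two modules in $E$ is a module, so
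this union is the sum $W_1\hboxtr_{P(z)}W_2$. Being a sum of modules in
$E$, it is stable under the operators $v(t^n)$ and is a generalized
module.
\epfv

\begin{rema}
{\rm The proof of Proposition \ref{stable}, with $\C[t]$ in place of
$R^+$, shows that the elements satisfying lower truncation are also
stable. By Theorem \ref{jac} they form the largest weak module in
$(W_1\otimes W_2)^*$. It is shown in \cite{HLLZ} that this weak module
can be strictly larger than $E$. The rest of the compatibility condition
is needed for the universal property, to which we now turn.}
\end{rema}

For a module $W_3$, put $\overline W_3=(W_3')^*$. A {\it
$P(z)$-intertwining map} is a linear map
$F:W_1\otimes W_2\to\overline W_3$ such that
\begin{multline}\label{imap}
x_0^{-1}\delta\Bigl(\frac{x_1-z}{x_0}\Bigr)Y_3(v,x_1)F(w_1\otimes w_2)
=z^{-1}\delta\Bigl(\frac{x_1-x_0}{z}\Bigr)F(Y_1(v,x_0)w_1\otimes w_2)\\
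+x_0^{-1}\delta\Bigl(\frac{z-x_1}{-x_0}\Bigr)F(w_1\otimes Y_2(v,x_1)w_2).
\end{multline}
A {\it $P(z)$-tensor product} is a module $W_0$ with a $P(z)$-intertwining
map $F_0$ into $\overline W_0$ such that every $F$ as above equals
$\overline\eta\circ F_0$ for a unique module map $\eta:W_0\to W_3$, where
$\overline\eta$ is the extension of $\eta$ to $\overline W_0$.

\begin{corol}[\cite{HL3}, Corollary 13.11]
The $P(z)$-tensor product of $W_1$ and $W_2$ exists if and only if the
elements satisfying the $P(z)$-compatibility and $P(z)$-local
grading-restriction conditions form a module. It is then the
contragredient of this module.
\end{corol}
\pf
By Theorem \ref{constr}, the space in question is
$M=W_1\hboxtr_{P(z)}W_2$. Linear maps $F:W_1\otimes W_2\to\overline W_3$
correspond to their transposes $F':W_3'\to(W_1\otimes W_2)^*$. In
(\ref{imap}), substitute $x_1^{-1}$ for $x_1$ and then
$e^{x_1L(1)}(-x_1^{-2})^{L(0)}v$ for $v$. These steps are reversible.
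Comparing with (\ref{tauP}), we see that $F$ is an intertwining map if and
only if $\tau(a)F'=F'\rho_{W_3'}(a)$ for all $a\in V\otimes R$. By
(\ref{compat}), this means that $F'$ is a map of weak modules into $E$.
Its image is then a module, and so lies in $M$.

If $M$ is a module, the universal property therefore holds with $W_0=M'$
and with $F_0'$ the inclusion of $M$. Conversely, suppose that
$(W_0,F_0)$ is a tensor product. Every compatible module is the image of
some $F'$, and every $F'$ factors through $F_0'$. Hence $M=F_0'(W_0')$,
which is a module.
\epfv

\section{Comparison with the $Q(z^{-1})$-tensor product}
\setcounter{equation}{0}

The coefficient of $x_0^{-n-1}x_1^{-m-1}$ in (\ref{tauQ}) gives the action
of $b=v\otimes t^n(\zeta+t)^m$. By (\ref{star}) we find that
\[
\tau_{Q(\zeta)}(b)\lambda=\lambda\circ\Delta_Q(b),\qquad
\Delta_Q(b)=\rho_1(\theta S_{-\zeta}b)\otimes1-1\otimes\rho_2(S_{-\zeta}b).
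\]
For $c\in\C$, put $T_c=\theta S_c\theta$. The relation
\begin{equation}\label{L0L1}
y^{L(0)}e^{xL(1)}=e^{(x/y)L(1)}y^{L(0)}
\end{equation}
on $V$, applied with $y=-t^2$, gives
\begin{equation}\label{T}
(T_ca)(t)=(1+ct)^{-2}e^{c(1+ct)^{-1}L(1)}(1+ct)^{2L(0)}
a\Bigl(\frac{t}{1+ct}\Bigr).
\end{equation}
Taking $c=0$ shows that $\theta^2=1$, and hence $T_c^{-1}=T_{-c}$. It is
also clear from (\ref{T}) that each $v\in V$ lies in a finite-dimensional
subspace $U$ such that
\begin{equation}\label{cont}
T_{\pm z}(v\otimes t^KR^+_{\pm z})\subset U\otimes t^KR^+_{\mp z}
\quad\mbox{for all $K\in\Z$.}
\end{equation}

\begin{lemma}\label{conj}
For $a\in V\otimes R_z$ we have
$\psi\Delta_P(a)\psi^{-1}=\Delta_Q(T_za)$.
\end{lemma}
\pf
Put $q=e^\gamma=-\zeta^2$ and $(Da)(t)=q^{L(0)-1}a(t/q)$. On a module $W$,
(A) gives
$e^{\gamma L(0)}Y(v,x)e^{-\gamma L(0)}=Y(q^{L(0)}v,qx)$. Applied to $W'$,
it gives $[L(1),Y^*(v,x)]=-\frac{d}{dx}Y^*(v,x)$, and therefore
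$e^{cL(1)}Y^*(v,x)e^{-cL(1)}=Y^*(v,x-c)$. Taking residues and using
(\ref{star}), we obtain
\[
e^{\gamma L(0)}\rho_W(a)e^{-\gamma L(0)}=\rho_W(Da),\qquad
e^{cL(1)}\rho_W(\theta a)e^{-cL(1)}=\rho_W(\theta S_ca)
\]
for all $a\in V\otimes\C(t)$. Since $S_z\theta=\theta T_z$, it follows that
\[
\psi\Delta_P(a)\psi^{-1}=\rho_1(\theta S_{-\zeta}T_za)\otimes1
+1\otimes\rho_2(D\theta S_\zeta a).
\]
It remains to check that $D\theta S_\zeta a=-S_{-\zeta}T_za$. By
(\ref{L0L1}) for the left-hand side and (\ref{T}) for the right-hand side,
both are equal to
\[
q\,t^{-2}e^{t^{-1}L(1)}(-t^2/q)^{L(0)}a(\zeta+q/t).
\hspace{2em}\Box
\]

\begin{theo}
Part 3 of Theorem \ref{main} holds.
\end{theo}
\pf
Put $\tilde\tau(b)=\psi^*\tau_{Q(\zeta)}(b)(\psi^*)^{-1}$ for
$b\in V\otimes R_{-z}$. The element $(\psi^*)^{-1}\lambda$ satisfies either
condition for $\tau_{Q(\zeta)}$ exactly when $\lambda$ satisfies it for
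$\tilde\tau$. By Lemma \ref{conj},
\begin{equation}\label{swap}
\tilde\tau(b)\lambda=\tau_{P(z)}(T_{-z}b)\lambda
=\lambda\circ\bigl(\rho_1(\theta b)\otimes1
+1\otimes\rho_2(S_{-z}\theta b)\bigr).
\end{equation}
By (\ref{Delta}), the last expression is the action $\tau_{P(-z)}$ for the
pair $(W_2,W_1)$. Thus all the results of Sections 1 and 2 apply to
$\tilde\tau$.

By Lemma \ref{crit}, (\ref{cont}) and the first equality in (\ref{swap}),
the actions $\tau_{P(z)}$ and $\tilde\tau$ have the same space $E$ of
compatible elements. This is the first assertion.

The space $E$ now has two weak module structures. By (\ref{swap}) and
(\ref{compat}), a component operator of either structure acts on any given
element of $E$ as a finite sum of component operators of the other. Hence
for $\lambda\in E$ the space $W_\lambda$ is the same for both. Write
$L'(n)$ and $\tilde L(n)$ for the two families of Virasoro operators.
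Since $\omega$ has weight $2$ and $L(1)\omega=0$, formula (\ref{T}) gives
$T_z(\omega\otimes t^n)=\omega\otimes t^n(1+zt)^{2-n}$. For $n=2$ and
$n=1$ we get
\begin{equation}\label{vir}
L'(1)=\tilde L(1),\qquad L'(0)=\tilde L(0)+z\tilde L(1).
\end{equation}
Suppose that $W_\lambda$ is a module for one of the two structures. Then
$L'(1)=\tilde L(1)$ is locally nilpotent on $W_\lambda$. Since
$[\tilde L(1),\tilde L(0)]=\tilde L(1)$, we have
\[
e^{z\tilde L(1)}\tilde L(0)e^{-z\tilde L(1)}
=\tilde L(0)+z\tilde L(1)=L'(0)\quad\mbox{on $W_\lambda$.}
\]
The two weight operators are thus conjugate, so $W_\lambda$ is a module
for the other structure as well. The second assertion now follows from
Theorem \ref{constr}.
\epfv

This completes the proof of Theorem \ref{main}. By (\ref{swap}), Theorem
\ref{constr} holds for $\tilde\tau$ and hence for $\tau_{Q(\zeta)}$. Since
$\zeta\in\C^\times$ is arbitrary, we also recover Theorem 6.3 of
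\cite{HL1}, whose original proof rests on \cite{HL2}:

\begin{corol}
For every $z\in\C^\times$, the elements of $(W_1\otimes W_2)^*$ satisfying
the $Q(z)$-compatibility and $Q(z)$-local grading-restriction conditions
form a generalized module under $Y'_{Q(z)}$, equal to
$W_1\hboxtr_{Q(z)}W_2$.\hspace{1em}$\Box$
\end{corol}

\end{document}
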